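\documentclass[preprint,aps,amssymb]{revtex4}
\usepackage{amsmath}
\usepackage{bm}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\bk}{\bm{k}}
\newcommand{\bp}{\bm{p}}
\newcommand{\bv}{\bm{v}}

\begin{document}
\title{Color neutrality and the shear viscosity of the semi quark gluon plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the semi quark gluon plasma (semi-QGP), a constant background $A_0=iQ/g$ reduces the Polyakov loop below one. Hidaka and Pisarski computed its shear viscosity to leading logarithmic order, for a large number of colors $N$ and a color independent trial function. We show that their collision term is proportional to the color charge density, which vanishes when $Q$ satisfies its equation of motion. For any $N$ and any nondegenerate holonomy, only the exchange of diagonal gluons then contributes to this term. We next let the departure from equilibrium depend arbitrarily on color, and find that off-diagonal exchange conserves the shear stress at this order. For $gT\ll Q\ll T$, with the medium that sustains the holonomy in local equilibrium, we reduce the color dependent Boltzmann equation to a positive variational problem, for any number of colors and flavors. The viscosity then exceeds the perturbative value at leading logarithmic order. For three colors without quarks the enhancement grows to a factor between $2.94$ and $3.22$. For many colors its limiting form is given in closed form. For $Q\sim T$ we obtain the cancellation and the slow mode, but not the complete solution.
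\end{abstract}

\maketitle

\section{Introduction}

Hydrodynamic descriptions of heavy ion collisions require a small shear viscosity \cite{hydro}. At asymptotically high temperature the viscosity follows from kinetic theory \cite{baym,amy}. For three colors without quarks, $\eta_\text{pert}=27.126\,T^3/[g^4\ln(1/g)]$ at leading logarithmic order. Nearer to deconfinement the thermal Wilson line $L$ has nontrivial eigenvalues, or holonomy, and the Polyakov loop $\ell=\tr\,L/N$ is less than one.

Hidaka and Pisarski computed the ratio $\R=\eta/\eta_\text{pert}$ in such a background \cite{hp,hpletter}. For gluons at large $N$, with the higher moments of $L$ neglected, they found
\begin{equation}
\R=\frac{\pi^6}{270\,\zeta^2(5)}\;\frac{\ell^2}{1+\ell^2}\,.
\label{HP}
\end{equation}
Their general formula tends to one as $\ell\to1$. They took the departure from equilibrium to be independent of color. They also dropped a term $\sim g^2T^3$ in the gluon self energy \cite{hphtl}, on the assumption that the plasma has no net color charge.

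That assumption has since been realized in a model. Two dimensional ghosts, or ``teens'', generate the holonomy and cancel the $T^3$ term \cite{teens}. The resulting propagators \cite{guokuang} have been applied to jet quenching \cite{ren}. The most recent computation of the viscosity in this model is by Debnath {\it et al.}~\cite{debnath}. They include the scattering of teens, and work at large $N$ and leading logarithmic order.

The earlier idea closest to ours concerns photon production. Hidaka, Lin, Pisarski and Satow noticed that for $Q\sim T$ only diagonal soft gluons are Bose enhanced, so that damping rates fall by $1/N$ \cite{photon}. To our knowledge this has not been applied to the viscosity. It is not enough by itself, since color dependent perturbations restore part of the logarithm.

We obtain three results.
\begin{enumerate}
\item The collision term behind Eq.~(\ref{HP}) is proportional to the $T^3$ term that was dropped. It cancels in a neutral plasma. What remains, Eq.~(\ref{cartan}), is smaller by a factor of order $1/N$.
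\item The cancellation survives color dependent perturbations: at leading logarithmic order, off-diagonal exchange conserves the shear stress, for any nondegenerate holonomy.
\item For $Q\sim g^\gamma T$ with $0<\gamma<1$, we solve for the color dependence at any $N$, with or without quarks. Where Ref.~\cite{hp} has $\R\to1$, we find
\begin{equation}
1+c\Bigl(\frac1r-1\Bigr)\le\R\le\frac1r\,,\qquad r=\frac{1+N\gamma}{1+N}\,,
\label{intro}
\end{equation}
with $c\approx0.49$, and $r\R\to c$ as $r\to0$.
\end{enumerate}

Section~\ref{sec:theory} sets out the effective theory and our assumptions. Section~\ref{sec:transport} treats the Boltzmann equation. Section~\ref{sec:values} evaluates the viscosity, and Sec.~\ref{sec:end} discusses what follows and what remains open.

\section{Effective theory of a neutral semi-QGP}
\label{sec:theory}

Let $H$ be the vector of diagonal generators of $SU(N)$, and $E_\alpha$ the off-diagonal generators, with
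\begin{equation}
[H,E_\alpha]=\alpha E_\alpha\,,\qquad [E_\alpha,E_{-\alpha}]=\alpha\cdot H\,,\qquad \alpha^2=1\,.
\end{equation}
In double line notation a root is a pair $\alpha=(ab)$ with $a\ne b$. The Wilson line is $L=e^{i\beta Q\cdot H}$, where $\beta=1/T$, and $Q_\alpha=\alpha\cdot Q=Q^a-Q^b$. We take the holonomy to be nondegenerate: no $Q_\alpha$ is a multiple of $2\pi T$. A label $A$ runs over all $N^2-1$ generators $T^A$, with $Q_A=0$ for the diagonal ones. We write $\bar A$ for the conjugate color.

A massless species $s$ has $\nu_s(p)\,dp$ modes per unit volume and per color. Its distribution is the color matrix
\begin{equation}
f_s=\frac1{e^{\beta(p-iQ\cdot H)}\mp1}\,,\qquad n_s\equiv f_s(1\pm f_s)\,.
\end{equation}
For gluons $\nu=p^2/\pi^2$. Teens are adjoint bosons with $\nu$ a negative constant. We call whatever sustains the holonomy ``the medium''. The color charge density is
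\begin{equation}
J=\sum_s\int dp\,\nu_s\,\tr(Hf_s)=i\,\frac{\partial \mathcal V}{\partial Q}\,,
\end{equation}
where $\mathcal V$ is the one loop potential. The equation of motion for $Q$ is therefore $J=0$.

Suppose a particle emits a gluon of color $A$ and energy $\omega$. It passes from color state $i$ to color state $j$, with $Q_i-Q_j=Q_A$. Define the sum over such transitions,
\begin{equation}
\langle X\rangle_A=\sum_s\int dp\,\nu_s\sum_{ij}\bigl|(T^{A\dagger})_{ji}\bigr|^2\,
f_i(p+\tfrac\omega2)\bigl[1\pm f_j(p-\tfrac\omega2)\bigr]X_{ij}\,,
\label{avg}
\end{equation}
and let $W_A(\omega)=\langle1\rangle_A$. This is the density of scatterers for color $A$.

With $n_B(z)=1/(e^{\beta z}-1)$, both bosons and fermions satisfy
\begin{equation}
f_i(p+\tfrac\omega2)\bigl[1\pm f_j(p-\tfrac\omega2)\bigr]
=n_B(\omega-iQ_A)\bigl[f_j(p-\tfrac\omega2)-f_i(p+\tfrac\omega2)\bigr]\,.
\label{identity}
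\end{equation}
At $\omega=0$ the color sum of the bracket on the right is a commutator, $-\tr([E_\alpha,E_{-\alpha}]f)$. Expanding to first order in $\omega$ gives
\begin{equation}
W_\alpha(\omega)=n_B(\omega-iQ_\alpha)\Bigl[-\alpha\cdot J+\frac{\omega\, m_\alpha^2}{g^2}\Bigr]\,,\qquad
m_\alpha^2=\frac{g^2\beta}2\sum_s\int dp\,\nu_s\,\tr\bigl(\{E_\alpha,E_{-\alpha}\}n_s\bigr)\,.
\label{W}
\end{equation}
For diagonal gluons $W_A=Tm_A^2/g^2$, in a basis that diagonalizes the mass matrix
\begin{equation}
M^2=g^2\beta\sum_s\int dp\,\nu_s\,\tr(H\otimes H\,n_s)\,.
\end{equation}

The bracket in Eq.~(\ref{W}) is the weight of the Landau cut in the retarded self energy. Its first term is the $T^3$ term of Ref.~\cite{hphtl}. The function $W$ is the weight of the Wightman self energy, so Eq.~(\ref{W}) is the Kubo-Martin-Schwinger (KMS) relation. In a neutral plasma it reads
\begin{equation}
g^2\,W_{\bar A}(-\omega)=m_A^2\,\omega\,\bigl[1+n_B(\omega-iQ_A)\bigr]\,.
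\label{neutral}
\end{equation}
For every off-diagonal color this vanishes at $\omega=0$.

We make three assumptions:
\begin{enumerate}
\item[(a)] The Boltzmann equation applies in the background field, as in Refs.~\cite{hp,debnath}.
\item[(b)] For momenta much less than $T$, the retarded gluon propagator has the usual hard thermal loop form, with real masses $m_A\sim gT$. This form is used in Ref.~\cite{hp}, and derived for teens in Refs.~\cite{teens,guokuang,debnath}.
\item[(c)] The KMS relation holds in equilibrium.
\end{enumerate}
Equation (\ref{neutral}) follows from (b) and (c) alone, whatever the medium is made of. A medium that cancels the $T^3$ term in the retarded self energy must also scatter.

We call a species active if it is allowed to depart from local equilibrium. Gluons and quarks are always active. The medium may be active, as a species of massless particles, except where we say otherwise.

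\section{Transport in a neutral plasma}
\label{sec:transport}

\subsection{Why the logarithm changes}

We begin with a qualitative picture, on which the derivation does not rely. The Coulomb logarithm,
\begin{equation}
\Lambda=\ln(T/m_D)\simeq\ln(1/g)\,,
\end{equation}
where $m_D$ is the perturbative Debye mass, comes from soft gluons with occupation $T/\omega$. For color $\alpha$ this becomes $T/(\omega-iQ_\alpha)$. Deflections by such gluons are then cut off at $Q_\alpha$ rather than at $m_D$.

The diffusion of energy is not cut off in the same way. Each exchange also changes the color of the hard particle. Its distribution can adjust so as to depend on $p-iQ\cdot H$, and this variable still diffuses with the full logarithm. That process, however, only redistributes energy among particles moving in the same direction. It cannot relax the stress, so the viscosity is set by the slow deflections and is large.

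\subsection{Derivation}

\subsubsection{Kinematics and collision term}

Let $\sigma_{ij}$ be the traceless symmetric velocity gradient, $\bv=\hat{\bp}$, and $Y=\sigma_{ij}v^iv^j$. We write $\int_v=\int d\Omega/4\pi$, and scale $\sigma$ so that $\int_vY^2=1$. The departure from equilibrium is
\begin{equation}
\delta f_s=-n_s\Phi_s\,,\qquad \Phi_s=\phi_s(p)\,Y\,.
\end{equation}
The background preserves the charges $H$, so the color matrix $\phi_s$ commutes with $H$. It is diagonal except on the neutral gluons. We write it as diagonal; on the neutral gluons, $T_{ji}(\Phi_i-\Phi_j)$ stands for the matrix $T\Phi-\Phi T$.

The linearized Boltzmann equation is $\C(\Phi,\Psi)=S[\Psi]$ for all $\Psi$, where $\C$ is the symmetric collision form. Equivalently \cite{amy},
\begin{equation}
\eta=\frac T{15}\,\mathrm{stat}\,\bigl\{2S[\Phi]-\C(\Phi,\Phi)\bigr\}\,,\qquad
S[\Phi]=\beta\sum_s\int dp\,\nu_s\,p\,\tr(n_s\phi_s)\,.
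\label{var}
\end{equation}
We ask only for a stationary point, since the weights are complex.

For the exchange of a soft gluon with momentum $K=(\omega,\bk)$, let
\begin{equation}
\Delta\Phi=\Phi_i(\bp+\bk/2)-\Phi_j(\bp-\bk/2)\,,
\end{equation}
and define the measure
\begin{equation}
d\mu_A=\frac{d^4K}{(2\pi)^4}\frac{d\Omega}{4\pi}\frac{d\Omega'}{4\pi}\,
(2\pi)^2\delta(v\cdot K)\,\delta(v'\cdot K)\,\bigl|v_\mu D_A^{\mu\nu}v'_\nu\bigr|^2\,,
\end{equation}
where $v^\mu=(1,\bv)$. By assumption (b) this measure is positive and even in $K$. Squaring the sum of the differences for the two colliding particles gives a loss term and a gain term:
\begin{equation}
\C(\Phi,\Psi)=\frac{g^4}2\sum_A\int d\mu_A\Bigl[
\langle\Delta\Phi\,\Delta\Psi\rangle_A\,W_{\bar A}(-\omega)
+\langle\Delta\Phi\rangle_A\,\langle\Delta\Psi\rangle'_{\bar A}\Bigr]\,.
\label{coll}
\end{equation}
The prime denotes evaluation at $-K$ and $\bv'$. All species contribute to $W$, while only the active ones contribute to the other factors. At $Q=0$ this is the familiar collision term for colored fluctuations \cite{color}.

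In these symmetric variables, corrections to the vertices and to phase space are of relative order $k^2/p^2$. They give a logarithm only when they multiply two differences evaluated at $\bk=0$. That product vanishes in the next two subsections, and is of relative order $Q^2/T^2$ in the last. Hard scattering and collinear splitting carry no logarithm \cite{amy}.

A logarithm comes from terms of second order in $K$, in the range $m_D\ll k\ll T$. There $v\cdot D\cdot v'=v\cdot v'/K^2$. The delta functions confine $K$ to the plane orthogonal to $v$ and $v'$, with Jacobian $1/(v\cdot v')$. Integrating over this plane gives the Landau kernel \cite{budker},
\begin{equation}
\int d\mu\;k^ik^j\,(\cdots)=\frac{\Lambda}{4\pi}\int_v\int_{v'}
\bigl[(1-\bv\cdot\bv')\delta^{ij}+v^iv'^j+v'^iv^j\bigr](\cdots)\,.
\label{landau}
\end{equation}
In the loss term the average over $\bv'$ reduces the bracket to $\delta^{ij}$.

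In the gain term, the first order parts of the two factors have the form $\bk\cdot\bm U(\bv)$ and $\bk\cdot\bm U'(\bv')$. Both vectors are linear in $\sigma$ and odd in the direction. Hence $\int_vU_i=0$ and $\int_vU_iv_j=u\,\sigma_{ij}$ for some $u$, and likewise for $\bm U'$. The three terms of Eq.~(\ref{landau}) then give $uu'$ times $-\tr\,\sigma^2$, $(\tr\,\sigma)^2=0$, and $+\tr\,\sigma^2$. So the product of two first order parts has no logarithm.

At zeroth order the gain term involves
\begin{equation}
\langle\Delta\Phi\rangle_\alpha\big|_{K=0}=V_\alpha[\Phi]\,Y\,,\qquad V_{-\alpha}=-e^{-i\beta Q_\alpha}V_\alpha\,.
\end{equation}
These vanish when $\Phi$ is independent of color. They give
\begin{equation}
\C_\text{fast}(\Phi,\Psi)=\frac{g^4}2\sum_\alpha\kappa_\alpha\,V_\alpha[\Phi]\,V_{-\alpha}[\Psi]\,,\qquad
\kappa_\alpha=\int d\mu_\alpha\,P_2(\bv\cdot\bv')\,.
\label{fast}
\end{equation}
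The coefficient $\kappa_\alpha$ is of order $1/m_D^2$, times the logarithm from unscreened magnetic exchange. It is positive, since in the magnetic region the average of $P_2$ is $5/8$ \cite{color}. We use only that $\kappa_\alpha\gtrsim1/m_D^2$. Thus $\C_\text{fast}$ exceeds the other terms by $1/g^2$. By Eq.~(\ref{neutral}) the loss term has no such part.

\subsubsection{Color independent perturbations}

Let $\phi_s=\chi_s(p)$ be independent of color, as in Ref.~\cite{hp}. Then $\Delta\Phi=\bk\cdot\nabla\Phi$, and only the loss term has a logarithm:
\begin{equation}
\C=\frac{g^4\Lambda}{8\pi}\sum_AW_{\bar A}(0)\,\langle X\rangle_A\,,\qquad X=\chi'^2+\frac{6\chi^2}{p^2}\,.
\end{equation}
Let $J[X]$ be $J$ with $X$ inserted in the integral. Before neutrality is imposed, Eq.~(\ref{identity}) gives for the off-diagonal colors
\begin{equation}
\C_\text{off}=-\frac{g^4\Lambda}{8\pi}\sum_\alpha\frac{(\alpha\cdot J)\,(\alpha\cdot J[X])}{4\sin^2(\beta Q_\alpha/2)}\,.
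\label{off}
\end{equation}

If only gluons are kept in $J$, this is the collision term of Ref.~\cite{hp}. To check this, take $N$ large, with the angles $\varphi_a=\beta Q^a$ distributed as $(1+2\ell\cos\varphi)/2\pi$. Then
\begin{equation}
\alpha\cdot J[X]=iN\ell\,(\sin\varphi_a-\sin\varphi_b)\,I[X]\,,\qquad I[X]=\int dp\,\nu\,Xe^{-\beta p}\,.
\end{equation}
The sum in Eq.~(\ref{off}), with its sign, becomes
\begin{equation}
N^2\ell^2\,I[1]\,I[X]\sum_{ab}\cos^2\frac{\varphi_a+\varphi_b}2=\frac{N^4}2\,\ell^2(1+\ell^2)\,I[1]\,I[X]\,.
\end{equation}
For $\chi=p^2$, the corresponding sum at $Q=0$ is $N^4\zeta(2)\zeta(4)I[1]I[X]$. The source $S$ is reduced by $\ell^2/\zeta(5)$. The ratio $S^2/\C$ then reproduces Eq.~(\ref{HP}).

In a neutral plasma $J=0$, and Eq.~(\ref{off}) vanishes for every $\chi$. Gluon exchange leaves only the diagonal colors:
\begin{equation}
\C=\frac{g^2T\Lambda}{8\pi}\sum_s\int dp\,\nu_s\,\tr\bigl(H\cdot M^2\cdot H\;n_s\bigr)
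\Bigl(\chi_s'^2+\frac{6\chi_s^2}{p^2}\Bigr)\,.
\label{cartan}
\end{equation}
This is our first result. It holds for any $N$, and includes $N-1$ exchanged colors instead of $N^2-1$.

Consider the pure glue theory with an inactive medium, and keep the single trial function $\chi=p^2$ of Ref.~\cite{hp}. Their formula is then replaced by
\begin{equation}
\R_\text{trial}=\Biggl[\sum_{l=1}^\infty\frac{|\tr\,L^l|^2-1}{(N^2-1)\,\zeta(5)\,l^5}\Biggr]^2
\frac{N(N^2-1)\,\zeta(4)\,m_D^2}{\sum_\alpha(\alpha\cdot M^2\cdot\alpha)\sum_{l=1}^\infty l^{-4}\cos(l\beta Q_\alpha)}\,.
\label{trial}
\end{equation}

For example, take the eigenvalue density above. At $\ell=1/2$ it is the large $N$ solution of the teen model at deconfinement \cite{debnath}. Neutrality fixes $\nu_\text{teen}=-2T^2/\pi^2$. Since $\int dp\,\mathrm{Re}\,n=-T/2$ for a charged boson, one finds $\alpha\cdot M^2\cdot\alpha=(M_a^2+M_b^2)/2$, with
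\begin{equation}
M_a^2=\frac{g^2NT^2}{\pi^2}\,(1+2\ell\cos\varphi_a)\,.
\end{equation}
Equation (\ref{trial}) becomes
\begin{equation}
\R_\text{trial}=\frac{\pi^6}{540\,\zeta^2(5)}\,N\ell^2\,,
\label{trialGW}
\end{equation}
which is larger than Eq.~(\ref{HP}) by $N(1+\ell^2)/2$. Equations (\ref{trial}) and (\ref{trialGW}) are truncations, and we now go beyond them.

\subsubsection{Conservation of the shear stress}

Take $\Phi_*=pY$, the same for all colors and all active species. The shear stress changes at a rate proportional to $\C(\Phi_*,\Psi)$, where $\Psi$ is the perturbation. We let $\Psi$ depend on color in any way, and compute the off-diagonal part of this rate.

In the loss term, $\Delta\Phi_*$ and $W_{-\alpha}$ are each of first order in $K$. So $\Delta\Psi$ is needed only at $K=0$. By Eq.~(\ref{landau}), $\omega\,\bk\cdot\nabla\Phi_*$ averages to $\bv\cdot\nabla\Phi_*=Y$, which is independent of $p$. The loss term is therefore
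\begin{equation}
\frac{g^2\Lambda}{8\pi}\sum_\alpha m_\alpha^2\,\bigl[1+n_B(-iQ_\alpha)\bigr]\,V_\alpha[\Psi]\,.
\end{equation}

In the gain term, $\langle\Delta\Phi_*\rangle$ has no zeroth order part. Terms of first order in $K$ are odd and vanish. The product of two first order parts has no logarithm. The only other term of second order is proportional to $V_{-\alpha}[\Psi]$.

Exchange of a soft quark, or of an active teen, changes the species at fixed momentum. Its logarithm multiplies a difference of $\phi$'s at equal momenta, and this vanishes for $\Phi_*$. Apart from diagonal exchange, we thus have
\begin{equation}
\C(\Phi_*,\Psi)=g^4\Lambda\sum_{\alpha>0}b_\alpha V_\alpha[\Psi]+O(g^4)\,,
\label{residual}
\end{equation}
with $b_\alpha$ independent of $\Psi$ and of order $g^0$.

The $V_\alpha$ for positive roots are linearly independent. To see this, let $\Psi=\psi(p)Y$ be supported on the neutral gluons, with $\psi$ a symmetric matrix. The transitions $\alpha\to0$ and $0\to-\alpha$ give
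\begin{equation}
V_\alpha[\Psi]=n_B(-iQ_\alpha)\int dp\,\nu\,(\alpha\cdot\psi\cdot\alpha)\,(f_\alpha+f_{-\alpha}-2f_0)\,.
\label{indep}
\end{equation}
The last factor is $2\sum_le^{-l\beta p}(\cos l\beta Q_\alpha-1)<0$. The $N(N-1)/2$ matrices $\alpha\otimes\alpha$ are a basis of the symmetric matrices. So the $V_\alpha$ can be given any values.

We may therefore choose $\delta\Phi$ so that $\C_\text{fast}(\delta\Phi,\Psi)$ cancels the sum in Eq.~(\ref{residual}) for all $\Psi$. Because $\kappa_\alpha\gtrsim1/m_D^2$, this $\delta\Phi$ is of relative order $g^2\Lambda$. Its contribution to the other terms is negligible. Hence
\begin{equation}
\C(\Phi_*+\delta\Phi,\Psi)=\C_\text{diag}(\Phi_*,\Psi)+O(g^4)\qquad\text{for all }\Psi\,,
\label{conserved}
\end{equation}
where $\C_\text{diag}$ is the contribution of diagonal exchange. This is our second result: up to a correction of order $g^2\Lambda$, the shear stress is conserved by off-diagonal exchange at leading logarithmic order.

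The source does not annihilate this mode. Indeed $S[\Phi_*]$ is $T$ times the specific heat of the active species at fixed $L$. For gluons at large $N$ it is proportional to $\sum_l|\tr\,L^l|^2/l^4$. Since $\C_\text{diag}$ is of relative order $1/N$, the $N=\infty$ limit of the leading logarithmic Boltzmann equation has no solution. No choice of color dependent trial functions can restore Eq.~(\ref{HP}) as its solution.

\subsubsection{Solution at weak holonomy}

We now take $m_D\ll|Q_\alpha|\ll T$ for all roots. We also take the medium to be inactive, as in Ref.~\cite{hp}, and to act only through gluon exchange. Gluons with $p<\epsilon T$ carry a fraction $O(\epsilon)$ of the weight and relax quickly. We count them with the medium and send $\epsilon\to0$ at the end. The expansion in $Q/T$ is then regular, and $\chi(0)=0$ for gluons \cite{hong}.

To leading order in $Q/T$ we can set $Q=0$ in the hard distributions, and $m_A=m_D$. The holonomy remains in Eq.~(\ref{neutral}):
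\begin{equation}
g^2W_{\bar A}(-\omega)=m_D^2T\,\frac{\omega}{\omega-iQ_A}\,.
\label{weakW}
\end{equation}
A bar denotes the normalized average $\overline X=\langle X\rangle_A/\langle1\rangle_A$ over gluons and quarks at $Q=0$, for which $\langle1\rangle_A=Tm_D^2/g^2$.

Any perturbation can be written as
\begin{equation}
\phi_s=\chi_s-i\,Q\cdot H\,(\chi_s'-a)+\xi_s\,,\qquad a=\overline{\chi'}\,,\qquad\tr\,\xi_s=0\,,
\label{decomp}
\end{equation}
with $\chi_s(p)$ independent of color. Let $u=\chi'-a$ and $z=\xi_i-\xi_j$. Up to relative corrections of order $Q/T$,
\begin{equation}
\Delta\Phi=\bigl[(\omega-iQ_A)\,u+\omega a+z\bigr]Y+\chi\,\bk_\perp\cdot\nabla Y\,,
\label{delta}
\end{equation}
where $\bk_\perp$ is orthogonal to $\bv$. In the loss term the last piece does not mix with the others, by symmetry about $\bv$. Multiplied by the factor in Eq.~(\ref{weakW}), the square of the bracket is
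\begin{equation}
\omega(\omega-iQ_A)\,u^2+2\omega u\,(\omega a+z)+\frac{\omega(\omega+iQ_A)}{\omega^2+Q_A^2}\,(\omega a+z)^2\,.
\label{square}
\end{equation}

Terms odd in $\omega$ integrate to zero, and $\bar u=0$. For $k\gg m_D$, the average over $\bv'$ turns $d\mu$ into $(3/8\pi)\,dk\,dx/k^3$, with $x=\omega/k$. To logarithmic accuracy, $4\pi\int d\mu\,\omega^2=\Lambda$ and
\begin{align}
4\pi\int d\mu\,\frac{\omega^4}{\omega^2+Q_A^2}
&=4\pi\int d\mu\,\frac{k_\perp^2}2\,\frac{\omega^2}{\omega^2+Q_A^2}=\Lambda_A\,,\notag\\
4\pi\int d\mu\,\frac{\omega^2}{\omega^2+Q_\alpha^2}&=\frac{\Lambda-\Lambda_\alpha}{Q_\alpha^2}\equiv B_\alpha\,.
\end{align}
Here $\Lambda_\alpha=\ln(T/|Q_\alpha|)$ for roots, and $\Lambda_A=\Lambda$ for diagonal colors, which have $z=0$. Adding the gain term, Eq.~(\ref{fast}), we obtain
\begin{equation}
\begin{split}
\frac{8\pi\,\C}{m_D^4T^2}={}&\sum_A\Bigl[\Lambda\,\overline{u^2}+\Lambda_A\Bigl(a^2+6\,\overline{\chi^2/p^2}\Bigr)\Bigr]\\
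&+\sum_\alpha\Bigl[B_\alpha\,\overline{z^2}+2iQ_\alpha B_\alpha\,a\,\bar z-4\pi\kappa_\alpha\,\bar z^2\Bigr]\,.
\end{split}
\label{full}
\end{equation}

The source does not involve $\xi$ at this order, so we can eliminate $\xi$ using the second line alone. The color sum in $\bar z$ is $\tr(\xi[E_\alpha,E_{-\alpha}])$. Therefore $\bar z=\alpha\cdot y$ for a single vector $y$. Write $\xi=y\cdot H+\xi_\perp$, so that $\overline{z_\perp}=0$. The second line separates into
\begin{equation}
\sum_\alpha\Bigl[B_\alpha\,\overline{z_\perp^2}-(4\pi\kappa_\alpha-B_\alpha)(\alpha\cdot y)^2+2iQ_\alpha B_\alpha\,a\,\alpha\cdot y\Bigr]\,.
\label{colorsector}
\end{equation}
The first term is positive definite, because a traceless matrix that commutes with every generator vanishes. Hence $\xi_\perp=0$. Since $\kappa_\alpha\gg B_\alpha$, the quadratic form in $y$ is negative definite. Its stationary value is of order $a^2Q^2B^2/\kappa\lesssim a^2\Lambda^2m_D^2/Q^2$, which is negligible.

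The large $\kappa_\alpha$ also multiply the corrections in $Q/T$ to $V_\alpha$, so we must check that these are harmless. The color independent part of $\phi$ has $V_\alpha=0$ exactly. The second term of Eq.~(\ref{decomp}) has $V_\alpha\propto\alpha\cdot J[u]$. By charge conjugation $J[u]$ is odd in $Q$, and its linear term is proportional to $\bar u=0$. The remainder is $V_\alpha/\langle1\rangle_\alpha=O(Q^3/T^2)\,\chi'$.

By Eq.~(\ref{indep}), a change $\psi$ on the neutral gluons shifts $V_\alpha/\langle1\rangle_\alpha$ by $O(Q/T)\,\psi$, independently for each positive root. A change $\psi=O(Q^2/T)\,\chi'$ thus removes the remainder exactly. This alters the other terms of Eq.~(\ref{full}) only at relative order $Q^2/T^2$.

The color dependence of the solution is therefore the second term of Eq.~(\ref{decomp}). What is left is
\begin{equation}
\C_r=\frac{(N^2-1)\,m_D^4T^2\Lambda}{8\pi}
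\Bigl[\,\overline{(\chi'-a)^2}+r\Bigl(a^2+6\,\overline{\chi^2/p^2}\Bigr)\Bigr]+\C_\text{conv}\,,
\label{main}
\end{equation}
where
\begin{equation}
r=\frac{\Lambda_\perp}{\Lambda}\,,\qquad
\Lambda_\perp=\frac1{N^2-1}\Bigl[(N-1)\ln\frac T{m_D}+\sum_{a\ne b}\ln\frac T{|Q^a-Q^b|}\Bigr]\,.
\label{r}
\end{equation}
The term $\C_\text{conv}$ is the usual one for soft quark exchange, a positive integral of $(\chi_q-\chi_g)^2$ \cite{amy}. It is unchanged at this order, because the Fermi distribution of the soft quark is smooth on the scale $Q$.

Equation (\ref{main}) is our third and principal result. It is real and positive, so Eq.~(\ref{var}) is now a true maximum. At $r=1$ the bracket is $\overline{\chi'^2+6\chi^2/p^2}$, the perturbative functional. If all $Q_\alpha\sim g^\gamma T$, then $r=(1+N\gamma)/(1+N)$.

\section{Values of the viscosity}
\label{sec:values}

\subsection{Any number of colors and flavors}

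Equation (\ref{main}) has the form $\C_r=r\,\C_1+(1-r)\,\C_0$, with $0\le\C_0\le\C_1$. The viscosity therefore increases as $r$ decreases. From $\C_r\ge r\,\C_1$ we get $\R\le1/r$.

The form $\C_0$ vanishes only if all $\chi_s'$ equal one constant and $\chi_q=\chi_g$. With $\chi_g(0)=0$, its null space is spanned by $\chi=p$, which is the mode $\Phi_*$. For this mode $S=3(\mathcal E+\mathcal P)$, where $\mathcal E$ is the energy density and $\mathcal P$ the pressure. The bracket in Eq.~(\ref{main}) equals $7r$. So this mode alone contributes $\eta_*/r$, with
\begin{equation}
\eta_*=\frac{24\pi}{35}\,\frac{(\mathcal E+\mathcal P)^2}{(N^2-1)\,T\,m_D^4\,\Lambda}\,,\qquad c\equiv\frac{\eta_*}{\eta_\text{pert}}\,.
\end{equation}

Split the perturbative solution into a multiple of $p$ and a remainder $\chi^\perp$, orthogonal to $p$ in $\C_1$. Since $\C_0$ annihilates $p$, the two are also orthogonal in $\C_r$. Also $\C_r\le\C_1$ on $\chi^\perp$. Using these two trial functions gives $\eta\ge\eta_*/r+(\eta_\text{pert}-\eta_*)$, which completes Eq.~(\ref{intro}).

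For the limit $r\to0$, rescale $\chi$ to get
\begin{equation}
r\,\eta=\frac T{15}\max\bigl\{2S-\C_1-(1/r-1)\,\C_0\bigr\}\,.
\end{equation}
The maximizers are bounded in the norm $\C_1$, and on them $\C_0\to0$. Any weak limit lies in the null space of $\C_0$. Thus $r\eta\to\eta_*$, or
\begin{equation}
\eta\simeq\frac{24\pi}{35}\,\frac{(\mathcal E+\mathcal P)^2}{(N^2-1)\,T\,m_D^4\,\Lambda_\perp}\qquad(r\to0)\,.
\label{closed}
\end{equation}
Small $r$ requires many colors and $\gamma\ll1$. The Debye logarithm is then replaced by $\Lambda_\perp$, which at infinite $N$ is the logarithmic energy of the eigenvalue distribution.

Without quarks, Eq.~(\ref{closed}) is $(128\pi^5/2625)(N^2-1)T^3/[(g^2N)^2\Lambda_\perp]$, and $c=0.489$. For three colors and three flavors, the perturbative coefficient $106.66$ of Ref.~\cite{amy} gives $c=0.487$.

\subsection{The pure glue theory}

Here the bounds can be made much tighter. Measure $p$ in units of $T$, and let $w=p^2/[4\sinh^2(p/2)]$. Its moments are $w_l=\int w\,p^l\,dp=(l+2)!\,\zeta(l+2)$. Equations (\ref{var}) and (\ref{main}) give
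\begin{align}
\eta&=\frac8{5\pi}\,\frac{(N^2-1)\,T^3}{(g^2N)^2\Lambda}\,F(r)\,,\notag\\
F(r)&=\max_\chi\int dp\;w\Bigl[2p\chi-(\chi'-a)^2-r\Bigl(a^2+\frac{6\chi^2}{p^2}\Bigr)\Bigr]\,.
\end{align}
Write $d=w_2-w_1^2/w_0$. The trial functions $p$ and $p^2-8w_1p/(7w_0)$ are orthogonal for all $r$. They give
\begin{equation}
F\ge\frac{w_2^2}{7rw_0}+\frac{\bigl[w_3-8w_1w_2/(7w_0)\bigr]^2}{4d+r\bigl[6w_2-36w_1^2/(7w_0)\bigr]}
\simeq\frac{29.299}r+\frac{3522.4}{40.657+74.538\,r}\,.
\label{lower}
\end{equation}

For an upper bound we use a complementary principle, as is standard in transport theory \cite{jensen}. For any polynomial $G$, set $U=p^2+p\,(wG)'/w$. Integration by parts shows that $\int wp\chi=\int w\,(G\chi'+U\chi/p)$. Completing the squares gives
\begin{equation}
F\le\int dp\;w\Bigl[(G-\bar G)^2+\frac{\bar G^2}r+\frac{U^2}{6r}\Bigr]\,.
\end{equation}
We take $G=G_0+G_1p$. With $h=pw'/w=2-p\coth(p/2)$, the integrals needed are
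\begin{equation}
\int w\,p^lh=-(l+1)\,w_l\,,\qquad\int w\,p^lh^2=\frac23\,l(l+1)\,w_l+\frac13\,w_{l+2}\,.
\end{equation}
The second follows from $n\coth^2(p/2)=(2n''+n)/3$, where $n=w/p^2$. Then
\begin{equation}
\begin{split}
rF\le{}& r\,d\,G_1^2+\frac{(G_0w_0+G_1w_1)^2}{w_0}+\frac{w_4}6-G_0w_2-G_1w_3\\
&+\frac1{18}\bigl[G_0^2w_2+2G_0G_1(w_3-2w_1)+G_1^2(w_4-3w_2)\bigr]\,.
\end{split}
\end{equation}
Minimizing over $G_0$ and $G_1$,
\begin{equation}
F\le\frac1r\Bigl[86.441-\frac{658.09}{14.668+10.165\,r}\Bigr]\,.
\label{upper}
\end{equation}

At $r=1$ the two bounds put the coefficient for three colors between $27.10$ and $27.14$. This agrees with the value $27.126$ of Ref.~\cite{amy}, which corresponds to $F(1)=59.92$. Other values of $\R=F(r)/F(1)$ are:
\begin{center}
\begin{tabular}{c|c|c}
$r$ & example & $\R$\\ \hline
$1/2$ & $N=3$, $\gamma=1/3$ & $1.73$ to $1.78$\\
$1/3$ & $N=2$, $\gamma\to0$ & $2.36$ to $2.51$\\
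$1/4$ & $N=3$, $\gamma\to0$ & $2.94$ to $3.22$
\end{tabular}
\end{center}
In each case the formula of Ref.~\cite{hp} gives $\R=1+O(Q/T)$.

\section{What neutrality leaves of the bleaching of color}
\label{sec:end}

The suppression of colored densities by the Polyakov loop is unaffected by our analysis. It is still visible as the factor $\ell^2$ in Eq.~(\ref{trialGW}). What changes is the relaxation rate. In a neutral plasma the medium cancels the small angle scattering from gluons in every off-diagonal channel. At weak holonomy this raises the viscosity by a finite factor, even though $\ell\to1$.

Equation (\ref{neutral}) also governs the transverse broadening of fast partons. The coefficient of $\ln(1/g)$ in the jet quenching parameter should be reexamined with the medium included as a scatterer.

There is also a consequence for Ref.~\cite{debnath}. If teens enter the collision term with the same weight as in the self energy, then the leading logarithmic collision matrix at $N=\infty$ is singular, by Eqs.~(\ref{off}) and (\ref{conserved}). That work reports a finite viscosity. We have not compared its matrix elements with ours term by term.

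Our results have three limitations. First, for $Q\sim T$ we have not solved the Boltzmann equation. There we have established the cancellation and the conserved stress, but there may be further slow modes. Equation (\ref{trialGW}) is not the exact coefficient.

Second, Eq.~(\ref{main}) assumes that the medium stays in local equilibrium. Equations (\ref{cartan}) and (\ref{conserved}) do not, but an active medium could change the function $F(r)$. In addition, the form in Eq.~(\ref{colorsector}) is negative along the colored direction $y$. We have found the stationary solution, and do not claim that it is dynamically stable for a medium with negative weights.

Third, as in earlier work, everything is at leading logarithmic order. At realistic couplings $m_D$, $Q$ and $T$ are comparable. Because the logarithm largely cancels, a quantitative viscosity near deconfinement will require the terms without it. Those terms depend on how the medium scatters at hard momentum transfer.

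\end{document}
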